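\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Distributed Multilevel Diversity Coding: Forbidden Minors, Rate Loss, \& Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed multilevel diversity coding (D-MLDC), in which $K$ correlated layered sources are encoded separately and any $\alpha$ codewords must yield the first $\alpha$ layers of their own sources, is studied. Xiao, Chen, Li, and Wang proved that multilayer Slepian--Wolf coding is optimal when $K\leq3$, and for sources with symmetric entropies, leaving the general case open. It is shown here that the scheme is suboptimal for every $K\geq4$. The patterns of active layers for which it is always optimal are determined completely: they are closed under two embedding operations, and have exactly two forbidden minors. The worst-case factor by which the scheme inflates a rate vector is shown to lie between $K-3$ and $K-2$, while for the sum rate it lies asymptotically between $0.194K$ and $0.245K$. Finally, two obstacles to any corrected formula are proven. With four encoders the rate region is already not a function of the source entropies, and with an unbounded number of encoders, membership in it is undecidable for binary linear sources with two layers.
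\end{abstract}

\section{Introduction}

Multilevel diversity coding, introduced by Yeung \cite{Yeung95}, protects data of unequal importance against the loss of some of its descriptions. Its basic question is whether superposition, which encodes each layer of the data by itself and concatenates the results, achieves the whole rate region. For general access structures it does not \cite{Yeung95,MTD10}. For the symmetric structure, where any $\alpha$ descriptions must yield the first $\alpha$ layers, it does. This was proven for three encoders and for the sum rate in \cite{RYH97}, and in full by Yeung and Zhang \cite{YZ99}. Later work simplified and extended the converse \cite{JML14} and made the region explicit \cite{GY20}.

In those works every encoder observes all of the data. Xiao, Chen, Li, and Wang \cite{XCLW15} kept the symmetric access structure, but gave each encoder its own source, correlated with the others. Their model, distributed multilevel diversity coding (D-MLDC), contains both the Yeung--Zhang problem and the Slepian--Wolf problem \cite{SW73}. Superposition becomes \emph{multilayer Slepian--Wolf coding}, in which each layer is binned separately. It is proven in \cite{XCLW15} that this scheme is optimal for all sources when there are at most three encoders, and for any number of encoders under a symmetry condition on the source entropies. Whether it is optimal for arbitrary sources and four or more encoders, that is, whether the Yeung--Zhang and Slepian--Wolf theorems have their natural common generalization, was not decided there, and we know of no later work that decides it.

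This paper settles that question using the approach that Li, Weber, and Walsh \cite{LWW17} developed for diversity coding with a common source. They compare polymatroid outer bounds with explicit codes, and they organize the outcome through embedding operations, under which the insufficiency of a class of codes passes from a small instance to every larger one containing it. Distributed sources are not considered in \cite{LWW17}, and the lists of forbidden minors found there are not claimed to be complete. For D-MLDC the approach turns out to give a complete list.

\textbf{Contributions:} The following results are obtained: $i.)$ multilayer Slepian--Wolf coding is optimal for all sources if and only if $K\leq3$; $ii.)$ it is optimal for every $K$ when only the layers $1$, $2$, and $K$ are active, which extends the three-encoder theorem of \cite{XCLW15}; $iii.)$ the patterns of active layers for which it is always optimal are those that avoid two forbidden minors; $iv.)$ its worst-case multiplicative loss is $2$ for $K=4$, and between $K-3$ and $K-2$ in general; $v.)$ its worst-case loss in sum rate is also linear in $K$; $vi.)$ for $K\geq4$, two sources with the same joint entropies can have different rate regions; $vii.)$ membership in the rate region is undecidable, by a reduction from a theorem of Yashfe \cite{Yashfe25}.

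\textbf{Notation:} We write $[K]=\{1,\ldots,K\}$ and $S^c=[K]\setminus S$. For a vector $r$, $r(S)=\sum_{k\in S}r_k$, and for a tuple of random variables, $Z_S=(Z_k:k\in S)$. A block of $n$ i.i.d.\ copies of $Z$ is $Z^n$. A polymatroid is a nondecreasing submodular set function $g$ with $g(\emptyset)=0$. We put $g(S|T)=g(S\cup T)-g(T)$, and omit the braces around small sets. Sums of regions are Minkowski sums, logarithms are binary, and bits are added modulo $2$.

\textbf{Organization:} The model is stated in \S\ref{sec:model}. Outer bounds are derived in \S\ref{sec:outer}, and codes that mix layers are constructed in \S\ref{sec:codes}. These are combined in \S\ref{sec:minors} to find the forbidden minors, and in \S\ref{sec:loss} to measure the rate loss. The obstacles to describing the true rate region appear in \S\ref{sec:limits}, and \S\ref{sec:conclusion} lists what remains open.

\section{D-MLDC and Background}\label{sec:model}

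A \emph{source} for $K$ encoders is an array $U=(U_{k,\alpha}:k,\alpha\in[K])$ of finitely valued random variables. Its \emph{layers} $U_\alpha=(U_{k,\alpha}:k\in[K])$ are mutually independent, while the variables within a layer may be correlated arbitrarily. Encoder $k$ holds $U_{k,*}=(U_{k,1},\ldots,U_{k,K})$, and maps the block $U_{k,*}^n$ to a codeword $X_k$. For each nonempty $V\subseteq[K]$, a decoder observes $X_V$ and must recover $U_{k,\alpha}^n$ for all $k\in V$ and $\alpha\leq|V|$.

The \emph{rate region} $\Rc(U)$ is the set of $R\in\mathbb{R}_+^K$ such that, for every $\epsilon>0$, some code of some block length $n$ has at most $2^{n(R_k+\epsilon)}$ values of $X_k$ for each $k$, and error probability at most $\epsilon$ at each decoder. This set is closed.

\subsection{Multilayer Slepian--Wolf coding}

For random variables $Z=(Z_1,\ldots,Z_K)$ and $\alpha\in[K]$, define
\begin{equation}\label{eq:SW}
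\Sc_\alpha(Z)=\left\{r\in\mathbb{R}^K:\ r(S)\geq H(Z_S|Z_T)\text{ for all disjoint }S,T\subseteq[K]\text{ with }|S|+|T|=\alpha\right\}.
\end{equation}
This polyhedron lies in $\mathbb{R}_+^K$, and is preserved by increasing any coordinate. By the random binning proof of the Slepian--Wolf theorem \cite{SW73,Cover75} and a union bound, binning at rates slightly above a point of $\Sc_\alpha(Z)$ lets every set $V$ of $\alpha$ encoders convey $Z_V^n$. So does every larger set, being a union of such sets. Treating each layer in this way gives the inner bound of \cite{XCLW15},
\begin{equation}
\Sc(U):=\Sc_1(U_1)+\cdots+\Sc_K(U_K)\subseteq\Rc(U).
\end{equation}
We abbreviate $\Sc_\alpha(U_\alpha)$ to $\Sc_\alpha$. The minimum sum rates over $\Rc(U)$ and $\Sc_\alpha$ are denoted by $\sigma$ and $s_\alpha$, so the minimum sum rate over $\Sc(U)$ is $\sum_\alpha s_\alpha$.

\subsection{Patterns of active layers}

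\begin{definition}[Separable pattern]
A \emph{pattern} is a word $w\in\{0,1\}^K$. A source for $K$ encoders \emph{has pattern $w$} if $U_\alpha$ is constant whenever $w_\alpha=0$. The pattern is \emph{separable} if $\Rc(U)=\Sc(U)$ for every source that has it.
\end{definition}

In these terms, the open question is whether the all-ones word of length $K\geq4$ is separable.

\section{Outer Bounds on the Rate Region}\label{sec:outer}

\subsection{A chain of polymatroids}

Fix $R\in\Rc(U)$ and a sequence of codes for it with $\epsilon\to0$. Up to relabeling, there are finitely many functions of $U$. Consider their $n$-blocks together with the codewords, and pass to a subsequence along which all joint entropies of these variables, divided by $n$, converge. Call the limit $h$. It obeys every Shannon inequality, and agrees with $H$ on functions of $U$. Moreover $h(X_k)\leq R_k$ and $h(X_k|U_{k,*})=0$, and Fano's inequality gives $h(U_{V,\alpha}|X_V)=0$ for $\alpha\leq|V|$. For $0\leq\alpha\leq K$, define the polymatroid
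\[
g_\alpha(S)=h(X_S|U_1,\ldots,U_\alpha),\qquad S\subseteq[K].
\]
Then $g_0(k)\leq R_k$, and $g_\alpha(S|T)$ is nonincreasing in $\alpha$. The following is the usual layer-peeling step of diversity coding converses; compare \cite{YZ99,XCLW15}.

\begin{lemma}\label{lem:peel}
If $S,T$ are disjoint and $|S|+|T|=\alpha$, then
\begin{equation}\label{eq:peel}
g_{\alpha-1}(S|T)\geq H(U_{S,\alpha}|U_{T,\alpha})+g_\alpha(S|T).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $C=(X_T,U_1,\ldots,U_{\alpha-1},U_{T,\alpha})$. Since the decoder $S\cup T$ recovers $U_{S,\alpha}$,
\[
g_{\alpha-1}(S|T)\geq h(X_S|C)=h(X_S,U_{S,\alpha}|C)=h(U_{S,\alpha}|C)+h(X_S|C,U_{S,\alpha}).
\]
The variable $C$ is a function of $U_{T,\alpha}$ and the layers other than $\alpha$. By independence of the layers, the first term is thus at least $H(U_{S,\alpha}|U_{T,\alpha})$. Conditioning on the rest of $U_\alpha$ shows that the second is at least $g_\alpha(S|T)$.
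\end{IEEEproof}

\subsection{Layers that can always be separated}

\begin{theorem}\label{thm:outer}
For every source and every $\alpha$ with $2\leq\alpha\leq K$,
\begin{equation}\label{eq:outer1}
\Rc(U)\subseteq\Sc_1+\Sc_\alpha.
\end{equation}
If $K\geq3$, then also
\begin{equation}\label{eq:outer2}
\Rc(U)\subseteq\Sc_1+\Sc_2+\Sc_K.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Put $p_k=g_1(k)$. Lemma \ref{lem:peel} gives $R_k\geq H(U_{k,1})+p_k$, and the vector $(H(U_{k,1}))_k$ lies in $\Sc_1$. For disjoint $S,T$ with $|S|+|T|=\alpha\geq2$, it also gives
\[
p(S)\geq g_1(S)\geq g_{\alpha-1}(S|T)\geq H(U_{S,\alpha}|U_{T,\alpha}).
\]
Hence $p\in\Sc_\alpha$, which proves \eqref{eq:outer1}.

For \eqref{eq:outer2} we must show $p\in\Sc_2+\Sc_K$. Write $Z_k=U_{k,2}$, $I_{ij}=I(Z_i;Z_j)$, and $y=g_2$. For $i\neq j$, Lemma \ref{lem:peel} yields
\begin{equation}\label{eq:pair}
p_i\geq H(Z_i|Z_j)+y(i|j),\qquad p_i+p_j\geq H(Z_i,Z_j)+y(ij).
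\end{equation}
Define
\[
c_i=p_i-\max_{j\neq i}H(Z_i|Z_j)=p_i-H(Z_i)+\min_{j\neq i}I_{ij},
\]
which is nonnegative by \eqref{eq:pair}. We claim that
\begin{equation}\label{eq:claim}
c(S)\geq y(S|S^c)\quad\text{for all }S\subseteq[K].
\end{equation}

The claim is proven by induction on $|S|$, the empty set being trivial. Choose $(i,j)$ minimizing $I_{ij}$ among all pairs with $i\in S$ and $j\in[K]\setminus\{i\}$. If $j\notin S$, put $P=\{i\}$. Then
\[
c(P)=p_i-H(Z_i|Z_j)\geq y(i|j)\geq y(P|S^c).
\]
If $j\in S$, put $P=\{i,j\}$. Now $I_{ij}$ is the minimum in the definitions of both $c_i$ and $c_j$, so
\[
c(P)=p_i+p_j-H(Z_i,Z_j)+I_{ij}\geq y(ij)\geq y(P|S^c).
\]
In either case, adding the induction hypothesis $c(S\setminus P)\geq y(S\setminus P|S^c\cup P)$ gives \eqref{eq:claim}.

Edmonds' theorem \cite{Edmonds70} states that, for a polymatroid $y$ and a nonnegative vector $c$,
\[
\max\{b([K]):\ 0\leq b\leq c,\ b(S)\leq y(S)\text{ for all }S\}=\min_S\{c(S)+y(S^c)\}.
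\]
By \eqref{eq:claim}, the right side equals $y([K])$. Let $b$ be a maximizer. For every $S$,
\[
b(S)=y([K])-b(S^c)\geq y(S|S^c)\geq g_{K-1}(S|S^c)\geq H(U_{S,K}|U_{S^c,K}),
\]
so $b\in\Sc_K$. Next, $b\leq c$ gives $p_i-b_i\geq H(Z_i|Z_j)$ for all $j\neq i$. Finally, $b_i+b_j\leq y(ij)$ and \eqref{eq:pair} give $(p_i-b_i)+(p_j-b_j)\geq H(Z_i,Z_j)$. Thus $p-b\in\Sc_2$.
\end{IEEEproof}

For $K=3$, \eqref{eq:outer2} is the theorem of \cite{XCLW15}.

\subsection{A bound on the sum rate}

The next proof has two steps. The first is the argument through Han's inequality that is standard for a common source \cite{RYH97,YZ99}. The second assigns rates by a random ordering, as in the Shapley value and the Caro--Wei bound.

\begin{theorem}\label{thm:sumouter}
Every source satisfies
\begin{equation}\label{eq:sumouter}
\sum_{\alpha=1}^K\frac{s_\alpha}{\alpha(K-\alpha+1)}\leq\frac{\sigma}{K}.
\end{equation}
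\end{theorem}
\begin{IEEEproof}
Let $\bar H_\alpha$ be the average of $H(U_{V,\alpha})$ over sets $V$ of size $\alpha$, and let $G_\alpha(v)$ be the average of $g_\alpha(V)/v$ over sets of size $v$. Han's inequality \cite{Han78} says that $G_\alpha(v)$ is nonincreasing in $v$. Lemma \ref{lem:peel} with $T=\emptyset$ gives $G_{\alpha-1}(\alpha)\geq\bar H_\alpha/\alpha+G_\alpha(\alpha)$. Applying these two facts alternately, starting from $R([K])/K\geq G_0(1)$, we get
\[
\sigma/K\geq\sum_\alpha\bar H_\alpha/\alpha.
\]

It remains to prove $s_\alpha\leq(K-\alpha+1)\bar H_\alpha$. Write $Z=U_\alpha$, and order $[K]$ uniformly at random. If $k$ is among the first $\alpha$ elements, let $\Delta_k$ be the entropy of $Z_k$ given the variables preceding it. Otherwise let $\Delta_k=0$. Put $r_k=(K-\alpha+1)\mathbb{E}\Delta_k$. By the chain rule, $r([K])=(K-\alpha+1)\bar H_\alpha$.

To check that $r\in\Sc_\alpha$, take disjoint $S,T$ with $|S|+|T|=\alpha$. Let $S'$ consist of the elements of $S$ that precede all $K-\alpha$ elements outside $S\cup T$. An element of $S'$ is among the first $\alpha$, and all its predecessors lie in $S'\cup T$. Therefore
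\[
\sum_{k\in S}\Delta_k\geq H(Z_{S'}|Z_T)\geq\sum_{k\in S'}H(Z_k|Z_T,Z_{S\cap[k-1]}),
\]
where the two steps use the chain rule in the random order and in the natural order, respectively. Each $k\in S$ belongs to $S'$ with probability $1/(K-\alpha+1)$. Taking expectations gives $r(S)\geq H(Z_S|Z_T)$.
\end{IEEEproof}

\section{Constructing Codes that Mix the Layers}\label{sec:codes}

The sources in this section are built from independent fair bits. Each bit belongs to one layer and is held by a set of encoders, called its \emph{group}. The variable $U_{k,\alpha}$ lists the bits of layer $\alpha$ held by encoder $k$. If a bit of layer $\alpha$ has a group $G$ with $|G|\leq K-\alpha+1$, then choosing $S=\{k\}$ and $T\subseteq G^c$ in \eqref{eq:SW} shows that
\begin{equation}\label{eq:pay}
r_k\geq1\quad\text{for all }k\in G\text{ and }r\in\Sc_\alpha.
\end{equation}
Multilayer Slepian--Wolf coding pays this price again in each layer. The two constructions below pay it only once.

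\subsection{Codes from antichains}

The first construction uses the clique cover idea from index coding \cite{BK98}.

\begin{lemma}\label{lem:anti}
Suppose $[K-1]$ has $L$ nonempty subsets of distinct sizes, none contained in another. Then some source, whose active layers are these sizes plus one, has a point of $\Rc(U)$ with $R_K=1$, while $R_K\geq L$ throughout $\Sc(U)$.
\end{lemma}
\begin{IEEEproof}
Denote the set of size $\alpha-1$ by $T_\alpha$. Place in layer $\alpha$ one bit $M_\alpha$ with group $[K]\setminus T_\alpha$. By \eqref{eq:pay}, $R_K\geq L$ on $\Sc(U)$.

Let encoder $K$ send $\sum_\alpha M_\alpha$, and let the other encoders send everything they hold. Decoders without encoder $K$ clearly succeed. Consider a decoder $T\cup\{K\}$ with $T\subseteq[K-1]$, and a bit $M_\alpha$ with $\alpha\leq|T|+1$. If no encoder in $T$ holds $M_\alpha$, then $T\subseteq T_\alpha$, and comparing sizes gives $T=T_\alpha$. In that case $T\not\subseteq T_\beta$ for all $\beta\neq\alpha$. Hence $T$ supplies every other bit, and the sum reveals $M_\alpha$.
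\end{IEEEproof}

\begin{example}[Pattern $0110$]\label{ex:one}
Take $K=4$, $T_2=\{1\}$, and $T_3=\{2,3\}$. Then $M_2$ is held by encoders $2,3,4$, and $M_3$ by encoders $1,4$. The code
\[
(X_1,X_2,X_3,X_4)=(M_3,\ M_2,\ M_2,\ M_2+M_3)
\]
has rates $(1,1,1,1)$, whereas $R_4\geq2$ on $\Sc(U)$.
\end{example}

\subsection{Codes that decode layers early}

Suppose the layers below $\alpha_0$ are constant. All demands are then met if every set of $\alpha_0$ encoders conveys everything it holds, so
\begin{equation}\label{eq:early}
\Sc_{\alpha_0}(U_{1,*},\ldots,U_{K,*})\subseteq\Rc(U).
\end{equation}
Although this delivers more than is required, it can cost less than separate binning.

\begin{lemma}\label{lem:hall}
Suppose all bits lie in layers $\alpha\geq\alpha_0$. Assume that whenever $|V|=\alpha_0$ and the groups of $m$ distinct bits all meet $V$, their union contains at least $m$ elements of $V$. Then $(1,\ldots,1)$ lies in the left side of \eqref{eq:early}.
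\end{lemma}
\begin{IEEEproof}
Let $V$ have size $\alpha_0$ and be partitioned into $S$ and $T$. Then $H(U_{S,*}|U_{T,*})$ is the number of bits whose groups meet $S$ but not $T$. These groups meet $V$, and do so only inside $S$. Their number is thus at most $|S|$.
\end{IEEEproof}

\begin{example}[Pattern $0011$]\label{ex:two}
Take $K=4$. Layer $3$ has bits $A$ and $B$ with groups $\{1,2\}$ and $\{3,4\}$, and layer $4$ has a bit $C$ with group $\{1,3\}$. Any three symbols of
\[
(X_1,X_2,X_3,X_4)=(A+C,\ A,\ B+C,\ B)
\]
determine $A,B,C$, so $(1,1,1,1)\in\Rc(U)$. In $\Sc(U)$, layer $3$ costs every encoder one bit by \eqref{eq:pay}, and layer $4$ costs encoders $1$ and $3$ one more bit between them. Hence $\sum_\alpha s_\alpha\geq5$.
\end{example}

This gain does not depend on the encoders having exactly common bits. Lemma \ref{lem:hall} applies to Example \ref{ex:two}, and the minimum sum rate over a polyhedron \eqref{eq:SW} is continuous in the entropies. By \eqref{eq:early}, the gap therefore survives all sufficiently small perturbations of the distributions of the two layers, including those with full support.

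\section{Embedded Patterns and the Preservation of Separability}\label{sec:minors}

\subsection{Embedding operation definitions}

\begin{definition}[Layer deletion]
A pattern $w'$ is obtained from $w$ by \emph{layer deletion} if one letter $1$ is changed to $0$.
\end{definition}

\begin{definition}[Encoder elimination]
A nonempty pattern $w'$ is obtained from $w$ by \emph{encoder elimination} if one letter $0$ is removed, so that there is one encoder fewer.
\end{definition}

Layer deletion corresponds to the source deletion of \cite{LWW17}. Removing the first letter corresponds to their encoder deletion, where an encoder is silent, and removing the last corresponds to their encoder contraction, where an encoder reveals everything. Removing an interior letter uses an encoder that holds only the lower layers, which is possible because the sources are distributed.

\begin{definition}[Minor]
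A pattern is a \emph{minor} of $w$ if it can be obtained from $w$ by a possibly empty sequence of these operations. Equivalently, it is letterwise at most some subsequence of $w$.
\end{definition}

\subsection{Inheritance of separability}

\begin{theorem}\label{thm:inherit}
Every minor of a separable pattern is separable.
\end{theorem}
\begin{IEEEproof}
Layer deletion only shrinks the class of sources. So let $w\in\{0,1\}^K$ be separable, and let $w'$ result from removing the letter $w_j=0$. Take a source $U'$ with pattern $w'$, and $R'\in\Rc(U')$. Define a source $U$ with pattern $w$ by setting, for $k<K$,
\[
U_{k,\alpha}=\begin{cases}U'_{k,\alpha},&\alpha<j,\\ \text{constant},&\alpha=j,\\ U'_{k,\alpha-1},&\alpha>j,\end{cases}
\qquad
U_{K,\alpha}=\begin{cases}U'_\alpha,&\alpha<j,\\ \text{constant},&\alpha\geq j.\end{cases}
\]

Let the first $K-1$ encoders use a code for $U'$, and let encoder $K$ send all it holds, at some finite rate $R_K$. A decoder $V$ with $K\notin V$ needs only layers of $U'$ up to $|V|$, which the old code provides. A decoder $V$ with $K\in V$ receives the layers below $j$ from encoder $K$. Its remaining demands concern layers of $U'$ up to $|V|-1$, which the old decoder $V\setminus\{K\}$ provides. Hence $(R',R_K)\in\Rc(U)=\Sc(U)$.

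Write $(R',R_K)=\sum_\alpha r^{(\alpha)}$ with $r^{(\alpha)}\in\Sc_\alpha(U_\alpha)$, and drop the last coordinate of each term. For $\alpha<j$, the constraints \eqref{eq:SW} with $K\notin S\cup T$ put the result in $\Sc_\alpha(U'_\alpha)$. For $\alpha>j$, the constraints with $K\in T$ put it in $\Sc_{\alpha-1}(U'_{\alpha-1})$. The term $\alpha=j$ is nonnegative. Thus $R'\in\Sc(U')$.
\end{IEEEproof}

\subsection{Forbidden minors for separability}

\begin{theorem}\label{thm:main}
For $w\in\{0,1\}^K$, the following are equivalent:
\begin{enumerate}
\item $w$ is separable;
\item neither $0110$ nor $0011$ is a minor of $w$;
\item the set $\{\alpha\geq2:w_\alpha=1\}$ has at most one element, or equals $\{2,K\}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:inherit} and Examples \ref{ex:one} and \ref{ex:two}, 1) implies 2).

Suppose 3) fails. Then $w_\alpha=w_\beta=1$ for some $2\leq\alpha<\beta$ with $(\alpha,\beta)\neq(2,K)$. If $\alpha\geq3$, the positions $1,2,\alpha,\beta$ give the minor $0011$. Otherwise $\alpha=2$ and $\beta<K$, and the positions $1,2,\beta,K$ give $0110$. Thus 2) implies 3).

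Finally, $0\in\Sc_\alpha$ when layer $\alpha$ is constant. Hence 3) implies 1) by Theorem \ref{thm:outer}, or by the source coding theorem when $K=1$.
\end{IEEEproof}

Applying Theorem \ref{thm:main} to the all-ones word answers the open question.

\begin{corollary}
Multilayer Slepian--Wolf coding achieves the D-MLDC rate region for every source if and only if $K\leq3$.
\end{corollary}

\section{Rate Loss Results}\label{sec:loss}

\subsection{Loss over the whole region}

Let $\rho_K$ be the infimum of the numbers $\rho\geq1$ such that $\rho\,\Rc(U)\subseteq\Sc(U)$ for every source for $K$ encoders.

\begin{theorem}\label{thm:rho}
We have $\rho_4=2$, and $K-3\leq\rho_K\leq K-2$ for every $K\geq5$.
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:outer}, a point $R\in\Rc(U)$ lies in $\Sc_1+\Sc_2+\Sc_K$, and also in each of $\Sc_3,\ldots,\Sc_{K-1}$. Adding these $K-2$ statements gives $(K-2)R\in\Sc(U)$. Example \ref{ex:one} shows that $\rho_4\geq2$.

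By Lemma \ref{lem:anti} with $N=K-1$, it remains to find, for each $N\geq3$, an antichain in $[N]$ with one set of each size $1,\ldots,N-2$. We recall the folklore construction. For $N=3$ take $\{1\}$, and for $N=4$ take $\{1\}$ and $\{2,3\}$. Given such an antichain in $[N]$, add the element $N+1$ to each of its sets, and then include the sets $\{N+2\}$ and $[N]$. The result is an antichain in $[N+2]$ with sizes $1,\ldots,N$.
\end{IEEEproof}

\subsection{Loss in sum rate}

The loss in Lemma \ref{lem:anti} falls on a single encoder. We next show that the total rate can also be inflated by a factor linear in $K$. Let $\kappa_K$ be the supremum of $\sum_\alpha s_\alpha/\sigma$ over sources for $K$ encoders with $\sigma>0$.

\begin{theorem}\label{thm:kappa}
For every $K$, $\kappa_K\leq(K+1)^2/(4K)$. Moreover,
\[
0.194<\frac{7}{36}\leq\liminf_{K\to\infty}\frac{\kappa_K}{K}\leq\limsup_{K\to\infty}\frac{\kappa_K}{K}\leq\tanh\frac14<0.245.
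\]
\end{theorem}
\begin{IEEEproof}
\textbf{Converse:} The first claim follows from \eqref{eq:sumouter}, because $\alpha(K-\alpha+1)\leq(K+1)^2/4$. For the asymptotic bound, let
\[
\theta=\frac{\sqrt e}{1+\sqrt e},\qquad\lambda=\theta(1-\theta),\qquad a_\alpha=\frac{\lambda K^2}{\alpha(K-\alpha+1)}.
\]
Theorem \ref{thm:sumouter} gives $\sum_\alpha a_\alpha s_\alpha\leq\lambda K\sigma$, and Theorem \ref{thm:outer} gives $s_\alpha\leq\sigma$. Therefore
\[
\frac{\kappa_K}{K}\leq\lambda+\frac1K\sum_\alpha\max\{1-a_\alpha,0\}\ \longrightarrow\ \lambda+\int_{1-\theta}^{\theta}\left(1-\frac{\lambda}{x(1-x)}\right)dx.
\]
Since $\int_{1-\theta}^\theta dx/(x(1-x))=1$, the limit is $2\theta-1=\tanh(1/4)$.

\textbf{Achievability:} Fix $0<\epsilon<1/18$, and an integer $m_0\geq2$ with $(2/3)^{m_0}\leq\epsilon/2$. Let $K$ be large. The active layers are those from $\alpha_0=\lceil(4/9+\epsilon)K\rceil$ to $\lfloor2K/3\rfloor$. Each has two bits, whose groups are disjoint and have size
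\[
\gamma_\alpha=\min\{\lfloor K/2\rfloor,\ K-\alpha+1\}\geq K/3.
\]
The total number of bits is at most $2((2/9-\epsilon)K+1)\leq4K/9$. By \eqref{eq:pay},
\begin{equation}\label{eq:cost}
\sum_\alpha s_\alpha\geq2\sum_\alpha\gamma_\alpha=K^2\left(\int_{4/9+\epsilon}^{2/3}\min\{1,2-2x\}\,dx+o(1)\right)=K^2\left(\frac7{36}-\epsilon+o(1)\right).
\end{equation}

Choose the pair of groups uniformly at random in each layer, independently across layers. We claim that, with positive probability, any $m\leq m_0$ of the groups leave at most $((2/3)^m+\epsilon/2)K$ encoders uncovered. Indeed, the uncovered set is an intersection of independent uniformly random sets of fixed sizes, one for each layer involved. Such a set has density at most $2/3$ if the layer contributes one group, and at most $1/3\leq(2/3)^2$ if it contributes both. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding63}, a random set of density $q$ meets a fixed set $F$ in more than $q|F|+\delta K$ points with probability at most $e^{-2\delta^2K}$. Apply this at most $m_0$ times with $\delta=\epsilon/(2m_0)$. A union bound over the at most $(K+1)^{m_0}$ collections of groups proves the claim.

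Fix groups with this property. Let $|V|=\alpha_0$, and consider $m$ groups that all meet $V$. If $m=1$, they cover at least one element of $V$. If $2\leq m\leq m_0$, they cover at least $\alpha_0-(4/9+\epsilon/2)K\geq\epsilon K/2\geq m$ elements of $V$. If $m>m_0$, they cover at least $\alpha_0-\epsilon K\geq4K/9\geq m$. Lemma \ref{lem:hall} now gives $\sigma\leq K$. Combining this with \eqref{eq:cost} and letting $\epsilon\to0$ finishes the proof.
\end{IEEEproof}

\section{Limits on Descriptions of the Rate Region}\label{sec:limits}

The region $\Sc(U)$ depends only on the source entropies, and membership in it is a linear program. This section shows that $\Rc(U)$ has neither property.

\subsection{Entropies do not determine the region}

The reason is the gap between mutual information and common information \cite{GK73}. We use the familiar example of a point and an incident line \cite{CMRSV02}, taken over $\F_2$.

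\begin{theorem}
For every $K\geq4$, there are two sources such that every subset of the variables $U_{k,\alpha}$ has the same entropy under both, but their rate regions differ.
\end{theorem}
\begin{IEEEproof}
Let $A,B,C,P,Q$ be independent fair bits. Only the layers $K-1$ and $K$ are active, and encoders $5,\ldots,K$ hold nothing. In layer $K-1$, encoders $1,\ldots,4$ hold $A,A,B,B$. In layer $K$ they hold
\[
Y_1=(P,D),\qquad Y_2=P,\qquad Y_3=(Q,C),\qquad Y_4=Q,
\]
where $D=C$ for the first source and $D=C+PQ$ for the second. In both cases these four variables have entropies $2,1,2,1$, the pairs $\{1,2\},\{3,4\},\{2,4\}$ have entropy $2$, and all other sets of two or more have entropy $3$. As the layers are independent, all joint entropies agree.

For the first source, Example \ref{ex:two} shows that the code $(A+C,\ (A,P),\ B+C,\ (B,Q))$ is valid. It has $R_1+R_3=2$. We show that the second source forces $R_1+R_3\geq5/2$.

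Apply Lemma \ref{lem:peel} with $S=\{1\}$ and $T=\{3,\ldots,K\}$. Since $X_T$ is a function of $(B,Y_3)$, we get the first of the inequalities
\begin{equation}\label{eq:gk}
R_1\geq1+h(X_1|A,B,Y_3),\qquad R_3\geq1+h(X_3|A,B,Y_1).
\end{equation}
The second follows in the same way. Taking $S=\{1,3\}$ and $T=S^c$ gives
\begin{equation}\label{eq:gk2}
h(X_1|A,B)+h(X_3|A,B)\geq H(Y_1,Y_3|P,Q)=1.
\end{equation}

Now let $F$ be any function of $Y_1^n$. For $q\in\F_2^n$, put $V_q=D^n+qP^n$, with the product taken coordinatewise, and let $\bar q$ be the complement of $q$. The vectors $V_q$ and $V_{\bar q}$ are independent, so
\[
I(F;V_q)+I(F;V_{\bar q})\leq I(F;V_q,V_{\bar q})\leq H(F).
\]
The block $Q^n$ is uniform and independent of $Y_1^n$, and $Y_3^n=(Q^n,V_{Q^n})$. Averaging over $q$ therefore gives $H(F|Y_3^n)\geq H(F)/2$. For each value of $(A^n,B^n)$, the codeword $X_1$ is such a function $F$. Hence $h(X_1|A,B,Y_3)\geq h(X_1|A,B)/2$. Exchanging $(P,D)$ with $(Q,C)$ preserves the distribution, so likewise $h(X_3|A,B,Y_1)\geq h(X_3|A,B)/2$. Substituting in \eqref{eq:gk} and using \eqref{eq:gk2} gives $R_1+R_3\geq5/2$.
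\end{IEEEproof}

\subsection{Undecidability of membership}

Let $\bar\Gamma_m^*$ be the closure of the set of entropy vectors of $m$ finitely valued random variables, which is a convex cone \cite{Yeung08}. A matroid on $[m]$ is \emph{almost entropic} if its rank function lies in $\bar\Gamma_m^*$. Two known results are needed.
\begin{itemize}
\item No algorithm decides whether a given matroid is almost entropic (Yashfe \cite{Yashfe25}).
\item For finitely valued $Z_1,\ldots,Z_m,T$, there are functions $F_N$ of $(Z_1^N,\ldots,Z_m^N)$ such that $H(Z_A^N|F_N)=NH(Z_A|T)+o(N)$ for all $A\subseteq[m]$ (the Ahlswede--K\"orner lemma; see \cite{MMRV02,Kaced13}).
\end{itemize}
Matroids were encoded as index coding problems in \cite{ESG10,BKL11}. The construction below adapts that idea to the nested demands and symmetric access structure of D-MLDC. Call a source \emph{binary linear} if each $U_{k,\alpha}$ is a list of linear forms over $\F_2$ in independent fair bits.

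\begin{theorem}\label{thm:undec}
From a matroid one can compute a binary linear source $U$, with only layers $2$ and $3$ active, and an integer vector $R$, such that $R\in\Rc(U)$ if and only if the matroid is almost entropic. Hence no algorithm decides membership in the D-MLDC rate region.
\end{theorem}
\begin{IEEEproof}
Let the matroid have rank function $r$ on $[m]$. For $A\subseteq[m]$, put
\[
d(A)=m-|A|-r([m])+r(A),\qquad D=d(\emptyset),
\]
so that $0\leq d(A)\leq D$. Let $W=(W_1,\ldots,W_D)$ and $Y=(Y_1,\ldots,Y_m)$ consist of independent fair bits, with $W$ in layer $2$ and $Y$ in layer $3$. The encoders are as follows.
\begin{itemize}
\item The \emph{main encoder} holds $W$ and $Y$.
\item For each $A\subseteq[m]$, one \emph{helper} holds $W_{[d(A)]}$ and $Y_A$.
\item For each basis $B$, two further helpers, called \emph{twins}, each hold $W$ and $Y_B$.
\end{itemize}
In addition, for each pair of helpers other than a pair of twins, draw a fresh uniform $J\in\F_2^m$, and give $J$ to one member and $J+Y$ to the other, in layer $3$. These are the \emph{pads}. The vector $R$ assigns rate $D$ to the main encoder, and to each helper the number of bits it holds.

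\textbf{Converse:} Suppose $R\in\Rc(U)$. Let $X$ be the main codeword, let $h$ be as in \S\ref{sec:outer}, and put $q(A)=h(X|Y_A,W)$. The pads held by a single helper, or by a pair of twins, are independent of $(W,Y,X)$. The decoding requirements therefore give
\[
h(W|X,Y_A,W_{[d(A)]})=0\ \text{ for all }A,\qquad h(Y|X,Y_B,W)=0\ \text{ for all bases }B.
\]
The first equation implies
\[
D\geq h(X|Y_A,W_{[d(A)]})=D-d(A)+q(A),
\]
so $q(A)\leq d(A)$. The second implies $q(B)=m-|B|=D$. Since $q$ is nonincreasing and at most $D$, we have $q(I)=D$ for every independent set $I$, including $\emptyset$.

Now consider
\[
f(A)=h(Y_A|X,W)=|A|+q(A)-D.
\]
We have shown that $f(A)\leq r(A)$ for all $A$, and that $f(I)=|I|$ for independent $I$. As $f$ is nondecreasing, $f=r$. A vector of conditional entropies is a convex combination of entropy vectors, and $f$ is a limit of positive multiples of such vectors. Thus $r\in\bar\Gamma_m^*$.

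\textbf{Achievability:} Suppose $r\in\bar\Gamma_m^*$, and fix $\epsilon>0$. For a small $\delta>0$, take variables $\xi_1,\ldots,\xi_m$ with $|H(\xi_A)-r(A)|\leq\delta$ for all $A$. In particular $H(\xi_i)\leq1+\delta$. For large $N$ and $\ell=\lceil(1+2\delta)N\rceil$, the source coding theorem and Fano's inequality give functions $V_i\in\F_2^\ell$ of $\xi_i^N$ with $H(\xi_i^N|V_i)\leq\delta N$. If $\delta$ is small enough, then
\[
|H(V_A)-\ell r(A)|\leq\epsilon\ell/2\quad\text{for all }A.
\]

Take $V$ independent of $Y^\ell$, and set $T=(Y_i^\ell+V_i)_{i\in[m]}$. Then $T$ is independent of $V$, so $H(Y_A^\ell|T)=H(V_A)$. The Ahlswede--K\"orner lemma provides a block length $n$ and a function $F$ of $Y^n$ with $|H(Y_A^n|F)-nr(A)|\leq\epsilon n$ for all $A$. Using $H(F)=nm-H(Y^n|F)$, we obtain, for all sets $A$ and bases $B$,
\begin{align}
H(F|Y_A^n)&=H(F)+H(Y_A^n|F)-n|A|\leq n(d(A)+2\epsilon),\label{eq:F1}\\
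H(Y^n|F,Y_B^n)&=H(Y^n|F)-H(Y_B^n|F)\leq2\epsilon n.\label{eq:F2}
\end{align}

Code over $t$ blocks of length $n$, with $t\to\infty$. Assign to $F^t$ a uniformly random bin index $(\phi_0,\phi_1,\ldots,\phi_D)$, where $\phi_0$ has $\lceil3\epsilon nt\rceil$ bits and every other part has $nt$ bits. Assign to $Y^{nt}$ a random bin index $\psi$ of $\lceil3\epsilon nt\rceil$ bits. The helpers send everything they hold, and the main encoder sends
\[
X=(\psi,\ \phi_0,\ \phi_1+W_1^{nt},\ \ldots,\ \phi_D+W_D^{nt}).
\]

Only decoders containing the main encoder and at least one helper need to be checked. The helper indexed by $A$ unmasks $\phi_1,\ldots,\phi_{d(A)}$. By \eqref{eq:F1} and the Slepian--Wolf theorem, a decoder with this helper recovers $F^t$, and hence $W^{nt}$. A twin supplies $W^{nt}$ directly. So all these decoders recover layer $2$.

Layer $3$ is demanded only when at least two helpers are present. If two of them are not twins of each other, their pads reveal $Y^{nt}$. The twins for $B$ unmask every $\phi_i$, which gives $F^t$ by \eqref{eq:F1}, and then $\psi$ gives $Y^{nt}$ by \eqref{eq:F2}. The total error probability, averaged over the binning, tends to zero, and the main rate tends to $D+6\epsilon$. As $\epsilon$ was arbitrary, $R\in\Rc(U)$.
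\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

This paper decided when multilayer Slepian--Wolf coding is optimal for all D-MLDC sources with a given pattern of active layers. It is so exactly when the pattern avoids the minors $0110$ and $0011$, and for unrestricted sources, exactly when $K\leq3$. Beyond that point the loss can grow linearly with $K$, even in sum rate. The true rate region depends on more than the source entropies, and membership in it is undecidable.

Three questions are not answered here. Theorem \ref{thm:rho} locates $\rho_K$ only within an interval of length one for $K\geq5$. The two constants in Theorem \ref{thm:kappa} do not meet. Finally, Theorem \ref{thm:undec} uses an unbounded number of encoders, so a characterization with auxiliary random variables remains possible for $K=4$.

\end{document}
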